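# Exact long-range transport of dipolar and Zeeman order in a dielectric crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar order in CaF$_2$ has been measured to diffuse 4.5 to 7.5 times faster than Zeeman order, and interference in the transport of two-spin states was proposed as the cause. We evaluate this interference exactly, at every time, for the part of the transport carried by long-range couplings. For any Bravais lattice of dipolar-coupled spins 1/2, that part is proved to be fixed by the free induction decay $F(t)$. The dipolar and Zeeman rates stand in the ratio $3\int\dot F^2dt/(M_2\int F^2dt)$, where $M_2$ is the second moment of the line. This ratio is at most 3 for a single-peaked line, and is about 2.2 and 1.9 for the [001] and [111] orientations of CaF$_2$. The same law gives the leading $|k|^3$ correction to the decay of a grating, and the entire transverse transport between widely spaced spin chains. The short-range part of the transport in CaF$_2$ is not determined.

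---

In this work we derive an exact law for the transport of dipolar and Zeeman energy by the long-range couplings of a crystal. Zhang and Cory [1] observed spin diffusion directly through the decay of a magnetization grating in CaF$_2$. Boutis *et al.* [2] extended the method to dipolar order, found much faster diffusion, and proposed constructive interference as the explanation. Their theoretical evidence was a cross term in a short-time expansion. That term cancels from the second moment, and they left open whether it survives at higher order. Here all orders are summed for the long-range couplings, with no approximation to the many-body dynamics.

Dipolar diffusion has been calculated by moments [3], resummed perturbation theory [4], classical simulation [5] and expansion in the flip-flop term [6,7]. None of these reaches the measured values, and Greenbaum *et al.* [7] noted that a summation to all orders might. Zeeman diffusion is now described well by a mean-field closure [8]. Estimating a flip-flop rate from the overlap of two resonance lines is an old approximation [9], and it has the form of our Zeeman result. The slow convergence of the diffusion coefficients with distance was used in Ref. [7]. Algebraic tails and nonanalytic dependence on wave number are known from numerical, golden-rule and hydrodynamic studies [10]. What we add is a proof, with the exact time-dependent amplitude for both conserved quantities.

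The spins occupy a three-dimensional Bravais lattice of density $n_0$. In frequency units the secular Hamiltonian is

$$
H=\sum_{j<l}b_{jl}\,o_{jl},\qquad o_{jl}=\sum_\alpha\lambda_\alpha I_j^\alpha I_l^\alpha,\qquad b(\mathbf r)=b_0\frac{1-3\cos^2\theta}{r^3},\tag{1}
$$

with $\lambda=(-1,-1,2)$ and $b_0=\gamma^2\hbar/2$. If $\zeta$ is the coordinate along the grating, the Zeeman and dipolar gratings are

$$
G^Z_k=\sum_j e^{ik\zeta_j}I_j^z,\qquad G^D_k=\sum_{j<l}\tfrac12\left(e^{ik\zeta_j}+e^{ik\zeta_l}\right)b_{jl}\,o_{jl}.\tag{2}
$$

At high temperature the signals $S_x(k,t)$, with $x=Z,D$, are their infinite-temperature autocorrelation functions, scaled to 1 at $t=0$. The Kubo integrands and diffusion coefficients are

$$
C_x(t)=-\lim_{k\to0}k^{-2}\partial_t^2S_x(k,t),\qquad D_x=\int_0^\infty C_x(t)\,dt.\tag{3}
$$

Let $C_x^R$ be the integrand when all couplings longer than $R$ are deleted. Let $F(t)$ be the normalized free induction decay (FID), so that $M_2=-\ddot F(0)=\frac94\sum_{\mathbf r}b^2$, and put

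$$
\Psi_Z=\frac{F^2}{4},\qquad \Psi_D=\frac{3\,(\dot F^2-F\ddot F)}{8M_2},\qquad \Lambda_R=\sum_{r>R}b^2\zeta^2,\qquad\Lambda=\Lambda_0.\tag{4}
$$

**Theorem.** *For $x=Z,D$, uniformly on every bounded time interval,*

$$
C_x(t)-C_x^R(t)=\Lambda_R\Psi_x(t)+o(1/R)\qquad(R\to\infty),\tag{5}
$$

$$
-\partial_t^2S_x(k,t)=k^2C_x(t)-K|k|^3\Psi_x(t)+o(|k|^3)\qquad(k\to0).\tag{6}
$$

*Here $K=\frac\pi6n_0b_0^2\int d\Omega\,(1-3\cos^2\theta)^2|\zeta/r|^3$. Suppose instead that the lattice consists of parallel chains, not at the magic angle, and that the grating is perpendicular to them. If the transverse spacing $d$ is scaled to infinity, then*

$$
C_x(t)=\Lambda\,[\Psi_x(t)+o(1)],\tag{7}
$$

*with $F$ the FID of one chain.*

For a grating along the field, $K=\pi^2n_0b_0^2/4$ and $\Lambda_R\simeq176\pi n_0b_0^2/(105R)$.

We first give the steps that the two quantities share. They use the description of operators by their size [11], analytic vectors and commutator estimates [12], and a localization argument modeled on that for Schrödinger operators [13]. Constants are denoted by $c$. For a function $a$ on the lattice, $\|a\|^2=\sum_{\mathbf r}|a(\mathbf r)|^2$.

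A *string* $\sigma$ is a product of Pauli matrices on a finite nonempty set of sites. Let $N(\sigma)$ be its number of sites, and $X(\sigma)$ the midpoint between its largest and smallest $\zeta$. An operator of wave number $k$ can be written as $\sum_\sigma\psi(\sigma)e^{ikX(\sigma)}\sigma$, with $\psi$ translation invariant. Its squared norm per site is the sum of $|\psi|^2$ over translation classes. All wave numbers therefore share one Hilbert space, with inner product $(\cdot,\cdot)$, on which $[H,\cdot\,]$ acts as an operator $L_k$. We write $L=L_0$.

Commutation with $I_i^\alpha I_l^\alpha$ either annihilates a string or changes its size by one. Call the addition of a site $l$ through a site $i$ a *move*. Its matrix element in $L_k$ is that in $L$ times $e^{-ik\delta}$, where the shift $\delta$ of the midpoint obeys $|\delta|\le r_{il}/2$.

Suppose an operator $T$ consists of moves and their reverses, with elements bounded in modulus by $a(\mathbf r_{il})$. At most $n(n+1)$ moves lead into a string of $n+1$ sites. The squared elements of the moves leaving a string of $n$ sites sum to at most $2n\|a\|^2$. The Cauchy–Schwarz inequality, and its adjoint for the reverse moves, give

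$$
\|N^pT\psi\|\le c_p\|a\|\,\|N^{p+3/2}\psi\|.\tag{8}
$$

For $L_k$ the signs of the couplings give a better bound. The dipole-wave sum $\sum_{\mathbf r}b(\mathbf r)e^{i\mathbf q\cdot\mathbf r}$ is bounded in $\mathbf q$ [14], so the matrix $(b_{il})$ has a finite operator norm $\beta$. Let $\psi$ be a finite combination of strings of size $n$. The part of $[H,\psi]$ of size $n+1$ is obtained by attaching $\sigma_l^\alpha$ to $\frac12\lambda_\alpha\sum_ib_{il}[I_i^\alpha,\psi]$ at each empty site $l$. Each resulting string arises from at most $n+1$ choices of $(l,\alpha)$, so the squared norm is at most

$$
(n+1)\sum_{l,\alpha}\frac{\lambda_\alpha^2}{4}\Big\|\sum_ib_{il}[I_i^\alpha,\psi]\Big\|^2
\le(n+1)\beta^2\sum_{i,\alpha}\frac{\lambda_\alpha^2}{4}\big\|[I_i^\alpha,\psi]\big\|^2
\le\tfrac54\beta^2n(n+1)\|\psi\|^2 .
$$

Restricting a wave of wave number $k$ to a large box and dividing by the volume carries this bound over to $L_k$. With the adjoint bound we obtain $\|L_k\psi\|\le c\|N\psi\|$.

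Vectors of bounded size are thus analytic vectors. Hence $L_k$ is essentially self-adjoint [12], $U_k=e^{iL_kt}$ is unitary, and $F$ is analytic in a strip about the real axis. One move changes the weight $\min(N,N_0)^p$ by a relative amount $O(1/N)$. The commutator of this weight with $L_k$ is therefore bounded by a constant times the weight, uniformly in $N_0$. Gronwall's inequality and the limit $N_0\to\infty$ give

$$
\|N^pU_k\psi\|\le e^{c_p|t|}\|N^p\psi\|.\tag{9}
$$

Write $U=U_0$, let $L^R$ and $U^R$ refer to the truncated couplings, and define $\varphi(\sigma)=\min(1,\operatorname{diam}\sigma/R)$. For unit vectors $\psi$ of size at most 3,

$$
(U^R-U)\psi=O(R^{-3/2}),\qquad[\varphi,U]\psi=O(R^{-1}),\qquad(U_k-U-kV)\psi=O(|k|^{3/2}),\tag{10}
$$

where $V(t)$ is independent of $k$ and bounded on such vectors. Each estimate follows from Duhamel's formula with Eqs. (8) and (9):

- For $L^R-L$ take $a=|b|\mathbf 1_{r>R}$.
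- For $[\varphi,L]$ take $a=|b|r/R$, since a move increases the diameter by at most $r_{il}$.
- For $L'=\partial_kL_k|_{k=0}$ take $a=|b|r$, and for $L_k-L-kL'$ take $a=|b|\min(|k|r,k^2r^2)$, whose norm is $O(|k|^{3/2})$. Then $V=i\int_0^tU(t-s)L'U(s)\,ds$, and replacing $U_k(t-s)$ by $U(t-s)$ in the Duhamel integral costs only $O(k^2)$.

Both currents will be shown to have the form

$$
J[g]=\sum_{j\ne l}g(\mathbf r_l-\mathbf r_j)\sum_\mu A_j^\mu B_l^\mu ,\tag{11}
$$

with $g$ real, odd and square summable. Here $B^\mu$ is a spin component, and $A^\mu$ is a real multiple of a spin component or of its time derivative. In the latter case $A_j^\mu$ involves one further site $i$, with coefficient proportional to $b_{ij}$, and the terms with $i=l$ are omitted.

Each string receives a bounded number of contributions, so $\|J[g]\|\le c\|g\|$. If the terms are multiplied by factors bounded by $m(\mathbf r_{ij})$, the bound becomes $c\|g\|\|bm\|$. The diameter of $\{i,j,l\}$ exceeds $r_{jl}$ by at most $r_{ij}$. Writing $\varphi(\mathbf r)=\min(1,r/R)$ for kernels, we therefore have

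$$
\|\varphi J[g]-J[\varphi g]\|\le c\|g\|/R.\tag{12}
$$

Define $Q(g)=(J[g],UJ[g])$. Call a sequence of odd kernels $g_m$ *slow* if $\|g_m\|$ is bounded and $\|g_m(\cdot+\mathbf u)-g_m\|\to0$ for every lattice vector $\mathbf u$. We claim that for a slow sequence

$$
Q(g_m)=\Phi(t)\|g_m\|^2+o(1),\tag{13}
$$

$$
\Phi=\sum_{\mu\nu}\big[(A^\mu,UA^\nu)(B^\mu,UB^\nu)-(A^\mu,UB^\nu)(B^\mu,UA^\nu)\big].\tag{14}
$$

Inside an inner product, $A$ stands for $\sum_jA_j$.

To prove this we may assume $\|g_m\|=1$, by passing to subsequences and rescaling. We first consider the moment $(J,L^pJ)$ for fixed $p$. Cut off $b$ at a range $R_0$, both in $L$ and in $A^\mu$. By Eq. (8) this changes the moment by $O(R_0^{-3/2})$, uniformly in $m$. The same holds for the $p$th derivative of $\Phi$ at $t=0$.

A slow sequence tends to zero at each point, since otherwise its norm would be unbounded. We may therefore delete its values within any fixed distance, which we choose much larger than $(p+1)R_0$. For traceless local operators put $W(A,B)=\sum_{j,l}g_m(\mathbf r_l-\mathbf r_j)A_jB_l$. The Leibniz rule gives

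$$
LW(A,B)=W(LA,B)+W(A,LB),
$$

and through order $p$ the two factors remain far apart. A trace of two such products is nonzero only when the distant clusters match, either directly or after exchange. With $\langle\cdot,\cdot\rangle$ the normalized trace inner product of local operators,

$$
\begin{aligned}
\big(W(A,B),W(A',B')\big)=\sum_{\mathbf u,\mathbf v}\Big[&\langle A,A'_{\mathbf u}\rangle\langle B,B'_{\mathbf v}\rangle\sum_{\mathbf r}g_m(\mathbf r)g_m(\mathbf r+\mathbf v-\mathbf u)\\
+&\langle A,B'_{\mathbf u}\rangle\langle B,A'_{\mathbf v}\rangle\sum_{\mathbf r}g_m(\mathbf r)g_m(\mathbf u-\mathbf v-\mathbf r)\Big].
\end{aligned}\tag{15}
$$

Only finitely many $\mathbf u,\mathbf v$ contribute, and the two sums over $\mathbf r$ tend to $+1$ and $-1$. Taking $m\to\infty$ and then $R_0\to\infty$, every moment of the spectral measure of $J[g_m]$ converges to the corresponding moment of $\Phi$.

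Since $\Phi$ is analytic in a strip, these moments determine a unique measure, whose Fourier transform is $\Phi$. Convergence of moments to those of a determinate measure implies weak convergence [15], and hence locally uniform convergence of the Fourier transforms. This proves Eq. (13). Applied to sums and differences, it also shows that the symmetric bilinear form of $Q$ obeys $Q(g_m,g_m')=\Phi\sum g_mg_m'+o(1)$ for two slow sequences.

We must still control the interference between long and short bonds. From now on $g=b\zeta$. Let $u(\mathbf r)=w(\mathbf r/R)g(\mathbf r)$, where $w$ is real, even and continuous almost everywhere, with $|w(\mathbf x)|\le c\min(1,x^2)$.

The kernels $\sqrt R\,u$, $\sqrt R\,u/\varphi$ and $\sqrt R\,\varphi g$ all have the form $R^{-3/2}h(\mathbf r/R)$, with $|h|\le c\min(x^{-1},x^{-2})$. They are slow, as one sees by approximating $h$ with a smooth function of compact support. Equations (10) and (12) let us move $\varphi$ from one side to the other:

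$$
\begin{aligned}
(J[u],UJ[g])&=(\varphi J[u/\varphi],UJ[g])+O(R^{-3/2})\\
&=(J[u/\varphi],U\varphi J[g])+O(R^{-3/2})\\
&=(J[u/\varphi],UJ[\varphi g])+O(R^{-3/2}).
\end{aligned}
$$

The same holds with the two sides exchanged. Equation (13) now gives $Q(u,g)=\Phi\sum ug+o(1/R)$ and $Q(u)=\Phi\|u\|^2+o(1/R)$. Therefore

$$
Q(g-u)-Q(g)=\Phi(t)\left(\|g-u\|^2-\|g\|^2\right)+o(1/R).\tag{16}
$$

The theorem follows once we verify, for each grating, that

$$
L_kG_k=kj_k,\qquad j_k=J[g_k]+ky+O(|k|^{3/2}),\qquad\|G_k\|^2=\chi+O(k^2),\qquad\Phi=\chi\Psi .\tag{17}
$$

Here $g_k=g\sin(k\zeta/2)/(k\zeta/2)$, the vector $y$ is independent of $k$, and all these vectors have size at most 3.

To see this, note that $-\partial_t^2S=k^2(j_k,U_kj_k)/\|G_k\|^2$ and $\|g_k-g\|=O(|k|^{1/2})$. By Eq. (10),

$$
(j_k,U_kj_k)=Q(g_k)+kc(t)+O(|k|^{3/2}).
$$

The left side is even in $k$ by inversion symmetry, and so is $Q(g_k)$. Hence $c(t)=0$, and in particular $C=Q(g)/\chi$. Now use Eq. (16) with $R=1/|k|$ and $u=g-g_k$. A Riemann sum and the integral $\int_0^\infty(x^2-2+2\cos x)x^{-4}dx=\pi/6$ give $\|g\|^2-\|g_k\|^2=K|k|+o(|k|)$. This proves Eq. (6).

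Truncating the couplings changes the current to $J[g\mathbf 1_{r\le R}]+O(R^{-3/2})$. It changes $U$ by $O(R^{-3/2})$ and $\chi$ by $O(R^{-3})$. Equation (16) with $w=\mathbf 1_{x>1}$ then proves Eq. (5).

For chains, $g$ vanishes within a chain and $\|g\|$ is of order $d^{-3/2}$. A shift by one site along the chain changes $g$ by $O(d^{-5/2})$ in norm. The interchain couplings have vanishing norm, so in the proof of Eq. (13) they can be discarded along with those beyond $R_0$. The two factors of $W$ then lie on different chains, and only shifts along a chain enter Eq. (15). The same proof, applied to $g/\|g\|$, gives Eq. (7).

*Zeeman diffusion*

Since $i[o_{jl},I_l^z]=-i[o_{jl},I_j^z]=I_j^yI_l^x-I_j^xI_l^y$, we have

$$
i[H,G_k^Z]=\sum_{j\ne l}b_{jl}\left(e^{ik\zeta_l}-e^{ik\zeta_j}\right)I_j^yI_l^x .\tag{18}
$$

This is Eq. (17) with $(A,B)=(I^y,I^x)$, $y=0$, no remainder, and $\chi_Z=1/4$.

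Invariance of $H$ under $\pi$ rotations about the three spin axes gives $(I^\alpha,UI^{\alpha'})=\delta_{\alpha\alpha'}F_\alpha/4$. Invariance under all rotations about $z$ gives $F_x=F_y=F$ and $F_z=1$. Equation (14) becomes $\Phi=F^2/16=\chi_Z\Psi_Z$, as required.

*Dipolar diffusion*

Only bonds that share one site fail to commute. Collecting them gives

$$
i[H,G_k^D]=\frac12\sum_{i,j,l\ \mathrm{distinct}}\left(e^{ik\zeta_l}-e^{ik\zeta_j}\right)b_{ij}b_{jl}\;i[o_{ij},o_{jl}].\tag{19}
$$

Thus $j_k$ is the current (11) with kernel $g_k$ and $(A^\alpha,B^\alpha)=(\frac12\lambda_\alpha\dot I^\alpha,I^\alpha)$, where $\dot I_j^\alpha=i[H,I_j^\alpha]$, except that each term carries a phase $e^{ik\delta}$. Here $\delta=\frac12(\zeta_j+\zeta_l)-X(\sigma)$, so $|\delta|\le r_{ij}/2$.

The linear term of this phase, taken with kernel $g$, defines $ky$. The rest of the phase is bounded by $\min(|k|r_{ij},k^2r_{ij}^2)$ and contributes $O(|k|^{3/2})$. Replacing $g_k$ by $g$ in the linear term costs the same order. Also

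$$
\|G_k^D\|^2=\tfrac3{16}\sum_{\mathbf r}b^2\cos^2(k\zeta/2),\qquad\chi_D=M_2/12.
$$

Finally, $(I^\alpha,U\dot I^\alpha)=-(\dot I^\alpha,UI^\alpha)=\dot F_\alpha/4$ and $(\dot I^\alpha,U\dot I^\alpha)=-\ddot F_\alpha/4$. Equation (14) gives

$$
\Phi=\frac1{64}\sum_\alpha\lambda_\alpha^2\left(\dot F_\alpha^2-F_\alpha\ddot F_\alpha\right)=\frac{\dot F^2-F\ddot F}{32}=\chi_D\Psi_D .\tag{20}
$$

The $z$ term vanishes because the total $I^z$ is conserved. This verifies Eq. (17) and completes the proof of the theorem.

The constant in Eq. (20) can be checked at $t=0$, where the whole current can be evaluated. On a triple of sites put $u_3=b_{13}b_{23}(\zeta_2-\zeta_1)$, and cyclically. Let $T_m$ be the part of $\mathbf I_1\cdot(\mathbf I_2\times\mathbf I_3)$ that contains $I_m^z$. The current on the triple is

$$
-\tfrac12\sum_m\Big(3u_m-2\sum_{m'}u_{m'}\Big)T_m .
$$

The $T_m$ are orthogonal with squared norm $1/32$, and the squares of the brackets sum to $9\sum_m u_m^2$. This is the cancellation of cross terms noted in Ref. [2]. It gives $C_D(0)=3\Lambda/8$, while $C_Z(0)=\Lambda/4$. Thus $C_x(0)=\Lambda\Psi_x(0)$ holds exactly on every lattice.

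We now compare the two rates. Assume that $F$ and $\dot F$ are square integrable, as the observed exponential decay of the FID indicates [16]. Let $f(\omega)$ be the normalized line shape. Integration by parts and Parseval's identity give

$$
\eta\equiv\frac{\int_0^\infty\Psi_D\,dt}{\int_0^\infty\Psi_Z\,dt}
=\frac{3\int_0^\infty\dot F^2dt}{M_2\int_0^\infty F^2dt}
=\frac{3\int\omega^2f^2d\omega}{M_2\int f^2d\omega}.\tag{21}
$$

Suppose $f_0\le f\le\kappa f_0$ for some even $f_0$ that does not increase with $|\omega|$. Then $(\omega^2-\omega'^2)[f_0(\omega)-f_0(\omega')]\le0$. Integrating this against $f(\omega)f(\omega')$ gives $\int\omega^2f_0f\le M_2\int f_0f$, and therefore

$$
\eta\le3\kappa .\tag{22}
$$

A single-peaked line has $\kappa=1$. A rectangular line attains $\eta=3$, and a Gaussian gives $3/2$. Ratios of 4.5 and 7.5 would require the line to rise, somewhere on the way out from its center, by factors of at least 1.5 and 2.5.

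For CaF$_2$ we represent the FID by Abragam's function $e^{-\Gamma^2t^2/2}\sin(\Omega t)/\Omega t$ [17], for which $M_2=\Gamma^2+\Omega^2/3$ and $M_4=3M_2^2-2\Omega^4/15$. The simple cubic lattice has $M_4/M_2^2\approx2.12$ for [001] and $2.37$ for [111] [18]. Let $Y=\max(0,2\Omega-|\xi|)$, with $\xi$ a centered Gaussian variable of variance $2\Gamma^2$. Then

$$
\int_0^\infty F^2dt=\frac{\pi\langle Y\rangle}{4\Omega^2},\qquad
\eta=\frac3{M_2}\left[\frac{\Gamma^2}2+\frac{\langle Y^3\rangle}{12\langle Y\rangle}\right].
$$

This gives $\int_0^\infty F^2dt\approx0.85M_2^{-1/2}$ in both orientations, and the values of $\eta$ in Table I. At large separation the lowest order of Ref. [7] has $1.33M_2^{-1/2}$ in place of this integral, so it overestimates distant Zeeman exchange by more than half.

**Table I.** Results for CaF$_2$, with the grating along the field. Diffusion coefficients are in units of $10^{-12}$ cm$^2$/s. The rows marked "estimate" apply the long-range law to all bonds, which is an approximation.

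| | [001] | [111] |
|---|---|---|
| $D_D/D_Z$, measured [2] | $4.5\pm0.8$ | $7.5\pm1.3$ |
| $D_D/D_Z$, Ref. [4] | 1.22 | 1.75 |
| $D_D/D_Z$, Ref. [5] | 1.79 | – |
| $D_D/D_Z$, Ref. [7] | 2.4 | 1.5 |
| Long-range ratio $\eta$, Eq. (21) with Abragam's FID | 2.2 | 1.9 |
| $D_Z$, measured [2] | $6.4\pm0.9$ | $4.4\pm0.5$ |
| $D_Z$, estimate | 5.4 | 5.1 |
| $D_D$, measured [2] | $29\pm3$ | $33\pm4$ |
| $D_D$, estimate | 12 | 10 |

The estimates are $\Lambda\int_0^\infty\Psi_x\,dt$, with fluorine spacing $a=2.73$ Å. Summing shell by shell gives $\sum b^2=13.36$ and $2.30$ in units of $b_0^2/a^6$, and $\Lambda=11.4$ and $4.5$ in units of $b_0^2/a^4$. Pairs at least $2a$ apart supply 27% of $\Lambda$ for [001] and 57% for [111], so distant exchange is a substantial part of the transport. With no adjustable parameter, the estimate lies within 20% of these Zeeman measurements. It falls short of the dipolar ones by factors of 2.4 and 3.3.

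The theorem also settles whether the cross terms of Ref. [2] survive. Define

$$
s_3=\frac{\sum_{j,l}b_{0j}^2\,b_{0l}b_{jl}}{(\sum_jb_{0j}^2)^2},\qquad s_4=\frac{\sum_jb_{0j}^4}{(\sum_jb_{0j}^2)^2}.
$$

The quantity $s_3$ is their cross term averaged over pairs. Van Vleck's formula [18] reads $M_4/M_2^2=\frac73-\frac43s_4+\frac23s_3$, and Eq. (4) then gives

$$
\Psi_Z=\tfrac14\left[1-M_2t^2+O(t^4)\right],\qquad
\Psi_D=\tfrac38\left[1-\tfrac13(2-2s_4+s_3)M_2t^2+O(t^4)\right].\tag{23}
$$

The cross terms do survive, at the first order beyond the one where they cancel, and at this order they affect only the dipolar current. In CaF$_2$, however, $s_3$ is positive, about 0.1 in both orientations. At this order they therefore make the long-range dipolar current decay faster, which works against the proposed enhancement. Since $C_D(0)/C_Z(0)=3/2$, the measurements require the dipolar current to persist 3 and 5 times longer than the Zeeman current. For the long-range currents, with all interference included, the factors are $2\eta/3\approx1.5$ and $1.3$.

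In conclusion, the FID determines exactly how long-range couplings transport both Zeeman and dipolar order. For a single-peaked line, interference in this channel cannot make dipolar transport more than three times faster than Zeeman transport, and in CaF$_2$ the factor is close to two. This does not explain the measured $D_D$, nor does it exclude a slow process among near neighbors. The theorem takes $R\to\infty$, $k\to0$ or $d\to\infty$ at fixed time, and we have not proved that these limits commute with $t\to\infty$. Measuring both gratings transverse to the chains of a crystal with well-separated spin chains would test Eqs. (7) and (21) against the FID of the same sample.
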